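\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}[1]{\chi_{#1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\title{\textbf{Convexity of Quadrature Domains:}\\[.4em]
\large\emph{A Brunn--Minkowski inclusion for partial balayage,\\
and counterexamples for quadrature surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a bounded convex open set $K\subset\R^n$ and constants $a>b\geq0$,
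$g\geq0$ with $b+g>0$, we study the domains $\Omega\supset K$ that carry a
positive solution of
\[
\Delta u=b-a\ind{K}\ \text{ in }\Omega,\qquad
u=0,\quad|\nabla u|=g\ \text{ on }\partial\Omega,
\]
and we ask whether they are convex. We answer this for all values of the
constants in every dimension $n\geq3$: convexity always passes from $K$ to
$\Omega$ if and only if $g=0$. For $g=0$ this comes from a theorem about
arbitrary bounded open sets, valid also in the plane. If $K_t$ denotes the
solution for $a/b=e^t$, then $A_t+B_t\subset(A+B)_t$. As an application we
obtain the sharp bound $\Per(K_t)\leq e^{(n-1)t/n}\Per(K)$. Thus the Hele-Shaw
squeezing flow never increases the isoperimetric ratio, even through
singularities and changes of topology. For $g>0$ and $n\geq3$ we give convex
bodies for which the problem has a solution with analytic boundary but has no
convex solution. The case $n=2$, $g>0$ is not settled here.
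\end{abstract}

\section*{Introduction}

\subsection*{About quadrature domains}

Let $K$ be a body of constant density $a$. Consider a larger body $\Omega$ of
density $b$, coated with a layer of surface density $g$. One calls $\Omega$ a
\emph{quadrature domain} for $K$ when the two bodies have the same field outside
$\Omega$. In that case
\begin{equation}\label{eq:quad}
a\int_K H\,dx=b\int_\Omega H\,dx+g\int_{\partial\Omega}H\,dS
\end{equation}
for every harmonic polynomial $H$. When $b=0$, the boundary $\partial\Omega$ is
called a \emph{quadrature surface}.

When $g=0$, the passage from $K$ to $\Omega$ is known as \emph{partial
balayage}. As $t=\log(a/b)$ increases, $\partial\Omega$ moves, in a weak sense,
with normal velocity $|\nabla\tau|$, where $-\Delta\tau=1$ in $\Omega$ and
$\tau=0$ on $\partial\Omega$. In the plane this describes a drop of viscous
fluid squeezed between two plates. In any dimension it is the incompressible
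model of tumour growth of \citet{PQV}, with a constant growth rate.

\subsubsection*{Historical comments}

The existence theory for $g=0$ is due to \citet{Sakai} and \citet{GSa}. For
$g>0$ it was developed by \citet{Henrot} and \citet{GSh}. These works also give
geometric information. For instance, outside the closed convex hull of $K$ the
boundary of $\Omega$ is analytic, and its inner normals meet that hull
\citep{GSa,GSh}. This does not imply that $\Omega$ is convex when $K$ is.

If the source $a\ind K$ is replaced by the condition $u=1$ on $\partial K$, one
obtains the exterior Bernoulli problem, for which convexity is inherited in
every dimension \citep[see][]{HS}. The proofs use the fact that $K$ is a level
set of $u$, and this is lost in the present problem.

Two other lines of work are close to ours. The first is the concavity of
$\sqrt\tau$ in convex domains \citep{ML,Kennington}, with its Brunn--Minkowski
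form \citep{Borell,Salani}. The second is the theorem of \citet{DHL} that the
porous medium equation $\rho_t=\Delta\rho^m$ preserves concavity of the square
root of the pressure. Partial balayage is the limit of this equation as
$m\to\infty$ \citep{CF}. This suggests another route to convexity when $g=0$, so
that particular consequence of our results may be known to specialists, and we
claim no priority for it. To our knowledge the inclusion for arbitrary sets, the
sharp perimeter bound and the negative answer for $g>0$ are new.

\subsection*{The problem}

Fix $n\geq2$ and constants $a>b\geq0$, $g\geq0$ with $b+g>0$. Given a bounded
open set $K$, we look for a bounded open set $\Omega\supset K$ and a function
$u$ such that
\begin{equation}\label{eq:problem}
\begin{cases}
\Delta u=b-a\ind K,\quad u>0&\text{in }\Omega,\\
u=0,\quad|\nabla u|=g&\text{on }\partial\Omega.
\end{cases}
\end{equation}
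The boundary conditions have the following meaning.
\begin{itemize}
\item If $g=0$, the extension of $u$ by zero is in $C^1(\R^n)$ and satisfies
$\Delta u=b\ind\Omega-a\ind K$ in $\R^n$.
\item If $g>0$, then $\overline K\subset\Omega$, the boundary $\partial\Omega$
is of class $C^1$, and $u\in C^1(\overline\Omega)$.
\end{itemize}
In both cases Green's formula gives \eqref{eq:quad}. The question is whether
$\Omega$ must be convex when $K$ is convex.

\subsection*{The approach}

For $g=0$ the argument has four steps.
\begin{itemize}
\item Up to a known potential, $u$ is a least superharmonic majorant. Its Riesz
measure is explicit once the set $\{u>0\}$ is known. This makes $K\mapsto K_t$ a
monotone semigroup.
\item One large value of the torsion function forces the flow to advance: $K_h$
contains the ball with centre $x$ and radius $2\sqrt{h\tau_K(x)}$.
\item Conversely, if the flow has advanced towards an exterior point, then the
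torsion function is large somewhere nearby.
\item Square roots of torsion functions are superadditive under Minkowski
addition. Hence $A_t+B_t$ can never catch up with the boundary of $(A+B)_t$.
\end{itemize}
None of these steps uses any regularity of the free boundaries. For $g>0$ we
apply \eqref{eq:quad} to a long truncated cone with rounded ends.

\subsection*{Our contributions}

\subsubsection*{On the obstacle case}
For $g=0$ we prove that $A_t+B_t\subset(A+B)_t$ for all bounded open sets
(Theorem~\ref{teo:BM}). Convexity of $K_t$ follows at once. So does the
monotonicity of several scale invariant quantities, among them the isoperimetric
ratio. The usual $L^1$ contraction argument gives $\Per(K_t)\leq e^t\Per(K)$. We
replace $e^t$ by $e^{(n-1)t/n}$, which is attained by balls.

\subsubsection*{On the Bernoulli case}
For every $n\geq3$, $a>b\geq0$ and $g>0$ we give a convex body for which
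\eqref{eq:problem} is solvable and has no convex solution
(Theorem~\ref{teo:counter}). This includes quadrature surfaces, and it completes
the answer in dimension $n\geq3$. We do not know the answer for $n=2$ and $g>0$.

\medskip
Section~\ref{sec:prelim} collects the facts on partial balayage and torsion that
we need. Section~\ref{sec:obstacle} treats the case $g=0$, and
Section~\ref{sec:bernoulli} the case $g>0$.

\section{Introduction to partial balayage and torsion}\label{sec:prelim}

We write $B(x,r)$ for an open ball, $|E|$ for Lebesgue measure, $\Per(E)$ for
the De Giorgi perimeter, and $\omega_k$ for the volume of the unit ball of
$\R^k$. Differential inequalities are meant in the sense of distributions.

\subsection{Partial balayage}

Let $K$ be a bounded open set and $t>0$. We use the following classical result
on the obstacle problem \citep{Sakai,GSa}. Among the lower semicontinuous
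functions $w\geq0$ with $\Delta w\leq1-e^t\ind K$ in $\R^n$ there is a least
one, $u_{K,t}$, supersolutions being taken in their superharmonic
representatives. It has compact support, it belongs to $C^1(\R^n)$, and
\[
\Delta u_{K,t}=(1-e^t\ind K)\,\ind{K_t},\qquad
\text{where }K_t:=\{u_{K,t}>0\}.
\]
In $K$ the function $u_{K,t}$ is nonnegative and strictly superharmonic, hence
positive. So $K\subset K_t$ and
\begin{equation}\label{eq:riesz}
\Delta u_{K,t}=\ind{K_t}-e^t\ind K,\qquad
u_{K,t}=\Gamma*(e^t\ind K-\ind{K_t}),
\end{equation}
where $-\Delta\Gamma=\delta_0$. Integrating the first identity gives
\begin{equation}\label{eq:volume}
|K_t|=e^t|K|.
\end{equation}
We put $K_0=K$. By minimality, $K_t$ increases with $K$ and with $t$, and the
construction commutes with isometries and dilations.

\subsection{The torsion function}

If $D$ is a smooth bounded open set, $\tau_D$ is the solution of
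$-\Delta\tau=1$ in $D$ that vanishes on $\partial D$. For an arbitrary bounded
open set $D$, we let $\tau_D$ be the supremum of $\tau_{D'}$ over the smooth
open sets $D'\Subset D$. This function is smooth and positive in $D$, solves the
same equation there, and increases with $D$. We extend it by zero. For a ball,
$\tau_{B(0,r)}(x)=(r^2-|x|^2)_+/(2n)$.

\subsection{Preliminary results}

The three lemmas of this subsection are standard. We include their short proofs.

\begin{lem}\label{lem:comparison}
Let $w\geq0$ be continuous with compact support. If $\Delta w\geq1-e^t\ind K$ in
$\{w>0\}$, then $w\leq u_{K,t}$. If $\Delta w=\ind{\{w>0\}}-e^t\ind K$ in
$\R^n$, then $w=u_{K,t}$.
\end{lem}

\begin{proof}
The difference $w-u_{K,t}$ is subharmonic in the bounded open set where it is
positive, so this set is empty. Under the second hypothesis, minimality also
gives $u_{K,t}\leq w$.
\end{proof}

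In particular, for $g=0$ problem \eqref{eq:problem} has exactly one solution,
namely $\Omega=K_t$ with $e^t=a/b$. A radial computation gives
$B(0,r)_t=B(0,e^{t/n}r)$.

\begin{lem}\label{lem:basic}
Let $K$ be a bounded open set and $s,t>0$.
\begin{enumerate}[(i)]
\item $(K_s)_t=K_{s+t}$.
\item $u_{K,t}\leq(e^t-1)\tau_{K_t}$.
\item The map $t\mapsto\overline{K_t}$ is continuous on $[0,\infty)$ in the
Hausdorff distance.
\item If the open sets $K^j$ increase to $K$, then the sets $K^j_t$ increase to
$K_t$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The function $w=e^tu_{K,s}+u_{K_s,t}$ is positive exactly on $(K_s)_t$, and
$\Delta w=\ind{(K_s)_t}-e^{s+t}\ind K$. Apply Lemma~\ref{lem:comparison}.

(ii) Given $\eps>0$, choose a smooth $D'\Subset K_t$ that contains the compact
set $\{u_{K,t}\geq\eps\}$. Since $\Delta u_{K,t}\geq1-e^t$, the maximum
principle gives $u_{K,t}\leq\eps+(e^t-1)\tau_{D'}$.

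(iii) Let $y\in K_t$ and suppose that $r=\dist(y,K)>0$. The function
$u_{K,t}(x)-|x-y|^2/(2n)$ is harmonic in $K_t\cap B(y,r)$, positive at $y$, and
negative on $\partial K_t$. So it is positive somewhere on $\partial B(y,r)$. By
(ii),
\[
\dist(y,K)^2\leq2n(e^t-1)\sup\tau_{K_t}.
\]
By (i), the same estimate applies with $K_s$ in place of $K$, and continuity
follows.

(iv) By \eqref{eq:volume}, $|K_t\setminus K^j_t|=e^t|K\setminus K^j|\to0$. The
second identity in \eqref{eq:riesz} then shows that $u_{K^j,t}\to u_{K,t}$
pointwise.
\end{proof}

The next inequality goes back to \citet{Borell} for convex sets; for nonconvex
sets see \citet{Salani}. The proof is the concavity maximum principle of
\citet{Korevaar} and \citet{Kennington}.

\begin{lem}\label{lem:torsion}
Let $D_1,D_2,D$ be bounded open sets with $D_1+D_2\subset D$. Then
\[
\sqrt{\tau_D(x_1+x_2)}\geq\sqrt{\tau_{D_1}(x_1)}+\sqrt{\tau_{D_2}(x_2)}
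\qquad(x_1\in D_1,\ x_2\in D_2).
\]
\end{lem}

\begin{proof}
By exhaustion we may assume that $D_1$ and $D_2$ are smooth and that
$\overline{D_1}+\overline{D_2}\subset D$. Put $v_i=\sqrt{\tau_{D_i}}$ and
$v=\sqrt{\tau_D}$. Each of these functions satisfies
$v\Delta v=-(|\nabla v|^2+\frac12)$ in its domain.

Consider a maximum point of $v_1(x_1)+v_2(x_2)-v(x_1+x_2)$ on
$\overline{D_1}\times\overline{D_2}$. By Hopf's lemma, $v_i$ has infinite inward
slope on $\partial D_i$, while $v$ is smooth near
$\overline{D_1}+\overline{D_2}$. So the maximum point is interior, and the three
gradients have a common value $\xi$ there. Take the second derivative in the
constant direction $(v_1e_j,v_2e_j)$, with $v_1$ and $v_2$ evaluated at the
maximum point, and sum over $j$. This gives
\[
0\geq v_1^2\Delta v_1+v_2^2\Delta v_2-(v_1+v_2)^2\Delta v
=\Big(|\xi|^2+\frac12\Big)(v_1+v_2)\Big(\frac{v_1+v_2}{v}-1\Big).
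\]
Hence the maximum value is at most zero.
\end{proof}

\section{Convexity of quadrature domains:\\ \textit{the obstacle case}}
\label{sec:obstacle}

\subsection{Main results}

\begin{teo}\label{teo:BM}
Let $A$ and $B$ be nonempty bounded open subsets of $\R^n$. Then
\[
A_t+B_t\subset(A+B)_t\qquad\text{for all }t\geq0.
\]
\end{teo}

\begin{remark}
The sets need not be convex, connected or regular. For two balls the inclusion
is an equality.
\end{remark}

The proof needs two estimates. The first turns one value of the torsion function
into a displacement of the free boundary.

\begin{lem}\label{lem:advance}
Let $K$ be a bounded open set, $x\in K$ and $h>0$. If
$|y-x|<2\sqrt{h\,\tau_K(x)}$, then $y\in K_h$.
\end{lem}

\begin{proof}
By exhaustion and monotonicity we may assume that $K$ is smooth. Then
$\tau=\tau_K$ is Lipschitz and $\Delta\tau\geq-1$ in $\R^n$. Define
\[
p(y,s)=\max_{z\in\R^n}\Big(\tau(y+z)-\frac{|z|^2}{4s}\Big)\quad(s>0),
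\qquad p(y,0)=\tau(y).
\]
This is the Hopf--Lax formula. Thus $p$ is Lipschitz on $\R^n\times[0,\infty)$
and $\partial_sp=|\nabla p|^2$ almost everywhere \citep[Section~3.3]{Evans}. The
function $p$ is nonnegative, nondecreasing in $s$, and compactly supported in
$y$. Moreover $\Delta p(\cdot,s)\geq-1$, because $p(\cdot,s)$ is a continuous
supremum of functions with this property.

Let $\eta(p)=1-e^{-p/\eps}$, and let $\varphi\geq0$ be a test function. Testing
$-\Delta p\leq1$ with $\eta(p)\varphi$, and using
$\eta'(p)|\nabla p|^2=\partial_s\eta(p)$, we get for almost every $s$
\[
\int\eta(p)\,\nabla p\cdot\nabla\varphi\,dy
+\int\big(\partial_s\eta(p)-\eta(p)\big)\varphi\,dy\leq0.
\]
Multiply by $e^{h-s}$, integrate over $0<s<h$, and let $\eps\to0$. Since
$\nabla p=0$ almost everywhere on $\{p=0\}$, the function
\[
w(y)=\int_0^he^{h-s}p(y,s)\,ds
\]
satisfies $\Delta w\geq\ind{\{p(\cdot,h)>0\}}-e^h\ind K$. Now
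$\{w>0\}=\{p(\cdot,h)>0\}$, so Lemma~\ref{lem:comparison} gives
$\{p(\cdot,h)>0\}\subset K_h$. The hypothesis on $y$ implies $p(y,h)>0$.
\end{proof}

The second estimate goes in the opposite direction.

\begin{lem}\label{lem:pressure}
Let $K$ be a bounded open set, $k>0$ and $z\in\R^n$. Suppose that
\[
\dist(z,K_k)=r>0,\qquad\dist(z,K)=r+\delta>r.
\]
Then for every $s\geq\delta$ there is a point $x$ with $|x-z|=r+s$ and
\[
\tau_{K_k}(x)\geq\Big(\frac r{r+s}\Big)^{n-1}
\frac{\delta\,(s-\delta/2)}{e^k-1}-s^2.
\]
\end{lem}

\begin{proof}
Write $u=u_{K,k}$ and $\sigma=|x-z|$. For $0\leq\eps<\delta$, let
$V_\eps(\sigma)$ be the radial $C^1$ function that vanishes for
$\sigma\leq r+\eps$ and satisfies
\[
\Delta V_\eps=1\quad(r+\eps<\sigma<r+\delta),\qquad
\Delta V_\eps=1-e^k\quad(\sigma>r+\delta).
\]
The difference $u-V_\eps$ is subharmonic where it is positive. Indeed, at such a
point with $\sigma<r+\delta$ we have $u>V_\eps\geq0$ and we are outside $K$, so
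$\Delta u=1\geq\Delta V_\eps$. For $\sigma>r+\delta$ we have
$\Delta u\geq1-e^k=\Delta V_\eps$.

Let $\eps>0$. If $u\leq V_\eps$ on the sphere $\sigma=r+s$, then $u\leq V_\eps$
inside it. Then $u$ vanishes in $B(z,r+\eps)$, which contradicts
$\dist(z,K_k)=r$. Letting $\eps\to0$, we find a point $x$ of that sphere with
$u(x)\geq V_0(r+s)$.

Put $q=(r/(r+s))^{n-1}$. Integrating
$(\sigma^{n-1}V_0')'=\sigma^{n-1}\Delta V_0$ gives
\[
V_0'(\sigma)\geq q\min\{\sigma-r,\delta\}-(e^k-1)s\qquad(r\leq\sigma\leq r+s).
\]
Hence $V_0(r+s)\geq q\,\delta(s-\delta/2)-(e^k-1)s^2$. It remains to apply
Lemma~\ref{lem:basic}(ii).
\end{proof}

The following proof is a first contact argument, in the spirit of the comparison
principle of \citet{Kim}. We compare two consecutive time intervals. The advance
of the two summands during the earlier interval yields a lower bound for the
advance of the third set during the later one.

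\begin{proof}[Proof of Theorem~\ref{teo:BM}]
Put $C=A+B$, and fix nonempty open sets $K^1\Subset A$ and $K^2\Subset B$. By
Lemma~\ref{lem:basic}(iv), it is enough to show that
\[
m(t)=\dist\big(K^1_t+K^2_t,\ \R^n\setminus C_t\big)
\]
is positive for all $t$. We have $m(0)>0$. Suppose that $m$ vanishes at some
time.

\medskip\noindent\emph{Step 1: the contact configuration.}
Let $d=m(0)/2$ and $T=\inf\{t\colon m(t)\leq d\}$. The sets $C_t$ increase, and
the sets $K^i_t$ vary continuously by Lemma~\ref{lem:basic}(iii). Thus, for
$s<t$ in a bounded interval,
\[
m(t)\geq m(s)-o(1)\qquad\text{as }t-s\to0,
\]
uniformly. It follows that $T>0$, that $m(T)=d$, and that $m\geq d$ on $[0,T]$.
In particular
\begin{equation}\label{eq:three}
K^1_t+K^2_t+B(0,d)\subset C_t\qquad(0\leq t\leq T).
\end{equation}
Choose $x_i\in\overline{K^i_T}$, a point $y\notin C_T$, and a unit vector $\nu$
such that
\[
y=x_1+x_2+d\nu.
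\]
Since $m(T)=d$, the set $K^i_T$ does not meet the ball $E_i=B(x_i+d\nu,d)$. So
it lies in a spherical shell with inner boundary $\partial E_i$. The torsion
function of a shell is Lipschitz. Hence there is a constant $\Lambda$ such that
\begin{equation}\label{eq:lip}
\tau_{K^i_T}(x)\leq\Lambda\dist(x,E_i)\qquad(x\in\R^n,\ i=1,2).
\end{equation}
Put $\gamma=d/n$, and fix $\theta\in(0,\frac12)$ so small that
\begin{equation}\label{eq:theta}
12\,\theta\Lambda<\gamma.
\end{equation}
Finally, set $\rho=\theta d/6$ and $z_i=x_i+\rho\nu$. Then
$B(z_i,\rho)\subset E_i$.

\medskip\noindent\emph{Step 2: a geometric estimate.}
Let $p_i\in K^i_T$ satisfy $|p_i-z_i|\leq\rho+s_i$, where $0\leq s_i\leq\rho$.
We claim that
\begin{equation}\label{eq:geom}
d\leq|y-p_1-p_2|\leq d+(1+\theta)(s_1+s_2).
\end{equation}
The first inequality holds because $m(T)=d$. For the second, put $w_i=p_i-x_i$.
The bound on $|p_i-z_i|$ gives
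\[
w_i\cdot\nu\geq-s_i,\qquad|w_i|^2-2\rho\,w_i\cdot\nu\leq3\rho s_i.
\]
Since $p_i\notin E_i$, we have $2d\,w_i\cdot\nu\leq|w_i|^2$. As $\rho\leq d/2$,
it follows that $|w_i|^2\leq6\rho s_i$. Therefore
\[
|y-p_1-p_2|^2=|d\nu-w_1-w_2|^2\leq d^2+(2d+12\rho)(s_1+s_2).
\]
This implies \eqref{eq:geom}, because $2d+12\rho=2d(1+\theta)$.

\medskip\noindent\emph{Step 3: the two summands arrive with bounded speed.}
For $0\leq h\leq T$ define
\[
r_i(h)=\dist(z_i,K^i_{T-h}),\qquad f(h)=r_1(h)+r_2(h)-2\rho.
\]
The functions $r_i$ are continuous and nondecreasing, and $r_i(0)=\rho$. Suppose
that $\delta=r_i(h)-\rho>0$. Apply Lemma~\ref{lem:pressure} to $K^i_{T-h}$ with
$k=h$, $z=z_i$ and $s=\delta$. The point it provides is within distance $\delta$
of $E_i$, so \eqref{eq:lip} gives
\[
\Lambda\delta\geq\Big(\frac\rho{\rho+\delta}\Big)^{n-1}
\frac{\delta^2}{2(e^h-1)}-\delta^2.
\]
Since $\delta\to0$ as $h\to0$, we obtain
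\begin{equation}\label{eq:speed}
\limsup_{h\to0}\frac{r_i(h)-\rho}h\leq2\Lambda,\qquad
\beta:=\liminf_{h\to0}\frac{f(h)}h\in[0,4\Lambda].
\end{equation}

\medskip\noindent\emph{Step 4: the earlier interval.}
From now on $h\to0$ along a sequence for which $f(h)/h\to\beta$. Put
$\delta_i=r_i((1+\theta)h)-r_i(h)$. By \eqref{eq:speed}, after passing to a
subsequence, $\delta_i/(\theta h)$ tends to a finite limit $\beta_i\geq0$. The
definition of $\beta$ as a lower limit gives
\[
\delta_1+\delta_2=f((1+\theta)h)-f(h)\geq\beta\theta h-o(h).
\]
Hence
\begin{equation}\label{eq:S}
S:=\beta_1+\beta_2\geq\beta.
\end{equation}
We claim that there are points $p_i\in K^i_{T-h}$ with
\begin{equation}\label{eq:points}
|p_i-z_i|\leq r_i(h)+\beta_ih+h^2,\qquad
\tau_{K^i_{T-h}}(p_i)\geq\Big(1-\frac\theta2\Big)\beta_i^2h-o(h).
\end{equation}
If $\beta_i=0$, this follows from the definition of $r_i(h)$. If $\beta_i>0$,
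apply Lemma~\ref{lem:pressure} to $K^i_{T-(1+\theta)h}$ with
\[
z=z_i,\quad k=\theta h,\quad r=r_i(h),\quad\delta=\delta_i,\quad s=\beta_ih.
\]
This is allowed for small $h$, because $\delta_i=\theta\beta_ih+o(h)$ and
$0<\theta<1$. The lemma gives a point that satisfies \eqref{eq:points}. The
torsion function is positive at this point, so it belongs to $K^i_{T-h}$.

\medskip\noindent\emph{Step 5: the later interval.}
Let $p_3$ be the vector of length $d-\gamma h$ in the direction of $y-p_1-p_2$.
Since $\gamma=d/n$,
\[
\tau_{B(0,d)}(p_3)=\gamma^2h+O(h^2).
\]
Put $p=p_1+p_2+p_3$. By \eqref{eq:three}, $p\in C_{T-h}$. Apply
Lemma~\ref{lem:torsion} twice, and use \eqref{eq:points} and
$\sqrt{1-\theta/2}\geq1-\theta/2$. This gives
\[
2\sqrt{h\,\tau_{C_{T-h}}(p)}\geq\big((2-\theta)S+2\gamma\big)h-o(h).
\]
On the other hand, \eqref{eq:geom} applies with $s_1+s_2=(\beta+S)h+o(h)$, and
yields
\[
|y-p|=|y-p_1-p_2|-d+\gamma h\leq\big((1+\theta)(\beta+S)+\gamma\big)h+o(h).
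\]
By \eqref{eq:S}, \eqref{eq:speed} and \eqref{eq:theta}, the difference of the
two coefficients of $h$ is
\[
\gamma+(1-2\theta)S-(1+\theta)\beta\geq\gamma-3\theta\beta
\geq\gamma-12\theta\Lambda>0.
\]
So $|y-p|<2\sqrt{h\,\tau_{C_{T-h}}(p)}$ for small $h$ in our sequence. By
Lemma~\ref{lem:advance}, $y\in(C_{T-h})_h=C_T$. This contradicts the choice of
$y$.
\end{proof}

\begin{cor}\label{cor:convex}
Let $n\geq2$, $g=0$ and $a>b>0$. If $K$ is a bounded convex open set, then the
solution $\Omega$ of \eqref{eq:problem} is convex.
\end{cor}

\begin{proof}
We have $\Omega=K_t$ with $e^t=a/b$. For $0<\lambda<1$, Theorem~\ref{teo:BM}
gives
\[
(1-\lambda)K_t+\lambda K_t=\big((1-\lambda)K\big)_t+(\lambda K)_t
\subset\big((1-\lambda)K+\lambda K\big)_t=K_t.\qedhere
\]
\end{proof}

\subsection{Applications}

Because Theorem~\ref{teo:BM} does not assume convexity, it also controls the
evolution of general sets.

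\begin{teo}\label{teo:perimeter}
Let $K$ be a nonempty bounded open set of finite perimeter. Then
\begin{equation}\label{eq:per}
\Per(K_t)\leq e^{(n-1)t/n}\Per(K)\qquad(t\geq0),
\end{equation}
with equality for balls. The isoperimetric ratio $\Per(K_t)/|K_t|^{(n-1)/n}$ is
a nonincreasing function of $t$.
\end{teo}

\begin{proof}
Suppose first that $K$ is smooth. Let $\eps>0$ and $\eps'=e^{t/n}\eps$. By
Theorem~\ref{teo:BM}, $K_t+B(0,\eps')\subset(K+B(0,\eps))_t$. With
\eqref{eq:volume} this gives
\[
|K_t+B(0,\eps')|-|K_t|\leq e^t\big(|K+B(0,\eps)|-|K|\big)
=e^t\eps\Per(K)+o(\eps).
\]
Hence the functions $\phi_\eps=(1-\dist(\cdot,K_t)/\eps')_+$ converge to
$\ind{K_t}$ in $L^1$, and
\[
\int|\nabla\phi_\eps|\,dx\leq e^{t-t/n}\Per(K)+o(1).
\]
Lower semicontinuity of the total variation gives \eqref{eq:per}.

In general, choose smooth bounded open sets $K^j$ with $|K^j\triangle K|\to0$
and $\Per(K^j)\to\Per(K)$. By monotonicity and \eqref{eq:volume},
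\[
|K^j_t\triangle K_t|\leq|(K^j\cup K)_t|-|(K^j\cap K)_t|=e^t|K^j\triangle K|.
\]
So \eqref{eq:per} passes to the limit, again by lower semicontinuity. The last
assertion follows by applying \eqref{eq:per} to each set $K_s$.
\end{proof}

\begin{cor}
Let $A$ and $B$ be nonempty bounded open sets. The functions
\[
e^{-t}|A_t+B_t|,\qquad e^{-t}|\conv A_t|,\qquad e^{-t/n}\diam A_t
\]
are nonincreasing in $t$.
\end{cor}

\begin{proof}
By the semigroup property it is enough to compare the values at $t$ and at $0$.
For the first function use Theorem~\ref{teo:BM} and \eqref{eq:volume}. For the
second, Corollary~\ref{cor:convex} gives $\conv A_t\subset(\conv A)_t$. For the
third, note that
\[
A_t+(-A)_t\subset(A-A)_t\subset B(0,e^{t/n}\diam A).\qedhere
\]
\end{proof}

\section{Convexity of quadrature domains:\\ \textit{the Bernoulli case}}
\label{sec:bernoulli}

Throughout this section $a>b\geq0$ and $g>0$. Fix a radius $R$ with
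\begin{equation}\label{eq:R}
(a-b)R>g\sqrt{n(n+2)}.
\end{equation}
For $L>0$ consider the convex open set
\[
K^L=\conv\big(B(0,R)\cup B(Le_1,2R)\big).
\]

\subsection{Main results}

\begin{teo}\label{teo:counter}
Let $n\geq3$. For every $L>0$, problem \eqref{eq:problem} with $K=K^L$ has a
solution with real analytic boundary. If $L$ is large enough, it has no convex
solution.
\end{teo}

For existence we use the following result of \citet[Sections~1--3]{GSh}. Its
regularity part rests on \citet{AC}, \citet{Caffarelli} and \citet{KN}. Let $K$
be a bounded convex open set. The functional
\[
J_K(v)=\int_{\R^n}\Big(|\nabla v|^2-2(a\ind K-b)v+g^2\ind{\{v>0\}}\Big)dx
\]
attains its minimum over the nonnegative functions of $H^1(\R^n)$. A minimizer
$u$ is continuous, has compact support, and satisfies $\Delta u=b-a\ind K$ in
$\Omega=\{u>0\}$. The set $\partial\Omega\setminus\overline K$ is a real
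analytic hypersurface, $u$ is smooth up to it, and $|\nabla u|=g$ on it.

\begin{lem}\label{lem:existence}
Let $K$ be a bounded convex open set whose closure is a union of closed balls of
radius $R$. Then \eqref{eq:problem} has a solution with real analytic boundary.
\end{lem}

\begin{proof}
It suffices to find a minimizer of $J_K$ that is positive on $\overline K$.

Consider first $E=B(0,R)$. By Schwarz symmetrization, $J_E$ has a radial
nonincreasing minimizer $v$. Let $r_0\geq0$ be the radius of $\{v>0\}$, and put
\[
j(r)=\omega_n\Big(g^2r^n-\frac{(a-b)^2}{n(n+2)}\,r^{n+2}\Big).
\]
By \eqref{eq:R}, $j(R)=\min_{[0,R]}j<0$ and $j'(R)<0$. If $r_0\leq R$, the
variational principle for the torsion function gives
$J_E(v)\geq j(r_0)\geq j(R)$. But for $r$ slightly larger than $R$,
\[
J_E\big((a-b)\tau_{B(0,r)}\big)=j(r)+O\big((r-R)^2\big)<j(R).
\]
Hence $r_0>R$, that is, $v>0$ on $\overline E$.

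Now let $u$ minimize $J_K$. Let $E\subset K$ be a ball of radius $R$, and let
$v$ be the corresponding translate of the function above. Then
\[
J_K(\max\{u,v\})+J_E(\min\{u,v\})
=J_K(u)+J_E(v)-2a\int_{K\setminus E}(v-u)_+\,dx.
\]
So $\max\{u,v\}$ also minimizes $J_K$. Finitely many of the open sets $\{v>0\}$
cover $\overline K$. Repeating the operation finitely many times gives the
required minimizer.
\end{proof}

The next lemma is a known uniqueness principle; for quadrature surfaces see
\citet{Shahgholian}.

\begin{lem}\label{lem:unique}
Problem \eqref{eq:problem} has at most one convex solution.
\end{lem}

\begin{proof}
Let $(\Omega_1,u_1)$ and $(\Omega_2,u_2)$ be convex solutions. In
$D=\Omega_1\cap\Omega_2$, the function $w=\min\{u_1,u_2\}$ satisfies
$-\Delta w\geq a\ind K-b$. Test this inequality with
$\phi_\eps=\min\{\dist(\cdot,\partial D)/\eps,1\}$.

In the layer $\{x\in D\colon\dist(x,\partial D)<\eps\}$ we have $w=O(\eps)$.
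Since $u_i>0$ in $\Omega_i$, the points of this layer at which $w=u_i$ are
uniformly close to $\partial\Omega_i$ when $\eps$ is small. Hence
$|\nabla w|\leq g+o(1)$ almost everywhere in the layer. As $D$ is convex, the
layer has volume at most $\eps\Per(D)$. Letting $\eps\to0$, and then using
\eqref{eq:quad} with $H=1$, we obtain
\[
b|D|+g\Per(D)\geq a|K|=b|\Omega_i|+g\Per(\Omega_i)\qquad(i=1,2).
\]
Perimeter is strictly increasing under inclusion of convex bodies. Therefore
$\Omega_1=D=\Omega_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:counter}]
Existence follows from Lemma~\ref{lem:existence}. Suppose that there are convex
solutions $\Omega^L$ for a sequence $L\to\infty$. By Lemma~\ref{lem:unique},
they are invariant under rotations about the first axis. Writing $x=(x_1,x')$,
we have
\[
\Omega^L=\{x\colon x_1\in I_L,\ |x'|<\rho_L(x_1)\},
\]
where $I_L\supset[0,L]$ is an interval and $\rho_L$ is positive and concave.
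Below, $c$ denotes constants that do not depend on $L$.

\medskip\noindent\emph{Size of $\Omega^L$.}
Let $M_L=\sup\rho_L\geq R$. By concavity, and by \eqref{eq:quad} with $H=1$,
\[
\omega_{n-1}|I_L|\,M_L^{n-2}\leq(n-1)\omega_{n-1}\int_{I_L}\rho_L^{n-2}\,dx_1
\leq\Per(\Omega^L)\leq\frac ag|K^L|\leq cL.
\]
Since $n\geq3$ and $|I_L|\geq L$, it follows that
\begin{equation}\label{eq:size}
M_L\leq c,\qquad|I_L|\leq cL.
\end{equation}

\medskip\noindent\emph{Distribution of mass along the axis.}
Let $\mu_L$ be the image of the measure
\[
\frac1L\big(b\,\ind{\Omega^L}\,dx+g\,dS|_{\partial\Omega^L}\big)
\]
under the map $x\mapsto x_1/L$. These measures have bounded mass and are carried
by a fixed compact interval. For an integer $k\geq0$, apply \eqref{eq:quad} to
$H(x)=L^{-k}\operatorname{Re}(x_1+ix_2)^k$. By \eqref{eq:size},
$H(x)=(x_1/L)^k+O(1/L)$ on $\overline{\Omega^L}$. For $0<s<1$, the radius of the
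section of $K^L$ at $x_1=Ls$ tends to $R(1+s)$, and the two end caps of $K^L$
have bounded volume. Hence
\[
\int s^k\,d\mu_L(s)\longrightarrow
a\,\omega_{n-1}R^{n-1}\int_0^1s^k(1+s)^{n-1}\,ds.
\]
By the Weierstrass approximation theorem,
\begin{equation}\label{eq:weak}
\mu_L\rightharpoonup a\,\omega_{n-1}R^{n-1}(1+s)^{n-1}\ind{[0,1]}(s)\,ds.
\end{equation}

\medskip\noindent\emph{The limit profile.}
The functions $s\mapsto\rho_L(Ls)$ are concave on $(0,1)$ and lie between $R$
and $c$. Along a subsequence they converge locally uniformly to a concave
function $\rho\geq R$. Also $\rho_L'(Ls)=O(1/L)$ locally uniformly. On $(0,1)$
the measure $\mu_L$ has the density
\[
\omega_{n-1}\Big(b\rho_L^{n-1}+(n-1)g\,\rho_L^{n-2}\sqrt{1+\rho_L'^2}\Big),
\]
evaluated at $Ls$. Comparing with \eqref{eq:weak}, we get
\begin{equation}\label{eq:profile}
\Phi(\rho(s))=a^{1/(n-1)}R\,(1+s)\qquad(0<s<1),
\end{equation}
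where
\[
\Phi(r)=r^{\frac{n-2}{n-1}}\big(br+(n-1)g\big)^{\frac1{n-1}}.
\]
The function $\Phi$ is a weighted geometric mean of two affine functions. Both
weights are positive because $n\geq3$, and the two affine functions are not
proportional because $g>0$. So $\Phi$ is strictly increasing and strictly
concave on $(0,\infty)$. Its inverse is strictly convex, and by
\eqref{eq:profile} so is $\rho$. This contradicts the concavity of $\rho$.
\end{proof}

Corollary~\ref{cor:convex} and Theorem~\ref{teo:counter} together give the
answer announced in the introduction.

\begin{cor}
Let $n\geq3$, $a>b\geq0$, $g\geq0$ and $b+g>0$. The solutions of
\eqref{eq:problem} are convex for every bounded convex open set $K$ if and only
if $g=0$.
\end{cor}

\subsection{About the planar case}

For $n=2$ the function $\Phi$ is affine, so \eqref{eq:profile} gives no
obstruction. The proof of Theorem~\ref{teo:BM} does not cover this case either,
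since it uses $g=0$ throughout. We have neither a proof nor a counterexample for
$n=2$ and $g>0$.

\begin{thebibliography}{99}\small

\bibitem[Alt and Caffarelli(1981)]{AC}
H.~W. Alt and L.~A. Caffarelli. Existence and regularity for a minimum problem
with free boundary. \emph{J. Reine Angew. Math.} 325 (1981), 105--144.

\bibitem[Borell(1985)]{Borell}
C.~Borell. Greenian potentials and concavity. \emph{Math. Ann.} 272 (1985),
155--160.

\bibitem[Caffarelli(1987)]{Caffarelli}
L.~A. Caffarelli. A Harnack inequality approach to the regularity of free
boundaries. Part I: Lipschitz free boundaries are $C^{1,\alpha}$. \emph{Rev.
Mat. Iberoamericana} 3 (1987), 139--162.

\bibitem[Caffarelli and Friedman(1987)]{CF}
L.~A. Caffarelli and A.~Friedman. Asymptotic behavior of solutions of
$u_t=\Delta u^m$ as $m\to\infty$. \emph{Indiana Univ. Math. J.} 36 (1987),
711--728.

\bibitem[Daskalopoulos et~al.(2001)]{DHL}
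P.~Daskalopoulos, R.~Hamilton and K.~Lee. All time $C^\infty$-regularity of the
interface in degenerate diffusion: a geometric approach. \emph{Duke Math. J.}
108 (2001), 295--327.

\bibitem[Evans(2010)]{Evans}
L.~C. Evans. \emph{Partial Differential Equations}, second edition. American
Mathematical Society, 2010.

\bibitem[Gustafsson and Sakai(1994)]{GSa}
B.~Gustafsson and M.~Sakai. Properties of some balayage operators, with
applications to quadrature domains and moving boundary problems.
\emph{Nonlinear Anal.} 22 (1994), 1221--1245.

\bibitem[Gustafsson and Shahgholian(1996)]{GSh}
B.~Gustafsson and H.~Shahgholian. Existence and geometric properties of
solutions of a free boundary problem in potential theory. \emph{J. Reine Angew.
Math.} 473 (1996), 137--179.

\bibitem[Henrot(1994)]{Henrot}
A.~Henrot. Subsolutions and supersolutions in a free boundary problem.
\emph{Ark. Mat.} 32 (1994), 79--98.

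\bibitem[Henrot and Shahgholian(1997)]{HS}
A.~Henrot and H.~Shahgholian. Convexity of free boundaries with Bernoulli type
boundary condition. \emph{Nonlinear Anal.} 28 (1997), 815--823.

\bibitem[Kennington(1985)]{Kennington}
A.~U. Kennington. Power concavity and boundary value problems. \emph{Indiana
Univ. Math. J.} 34 (1985), 687--704.

\bibitem[Kim(2003)]{Kim}
I.~C. Kim. Uniqueness and existence results on the Hele-Shaw and the Stefan
problems. \emph{Arch. Ration. Mech. Anal.} 168 (2003), 299--328.

\bibitem[Kinderlehrer and Nirenberg(1977)]{KN}
D.~Kinderlehrer and L.~Nirenberg. Regularity in free boundary problems.
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 4 (1977), 373--391.

\bibitem[Korevaar(1983)]{Korevaar}
N.~J. Korevaar. Convex solutions to nonlinear elliptic and parabolic boundary
value problems. \emph{Indiana Univ. Math. J.} 32 (1983), 603--614.

\bibitem[Makar-Limanov(1971)]{ML}
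L.~G. Makar-Limanov. Solution of Dirichlet's problem for the equation
$\Delta u=-1$ in a convex region. \emph{Math. Notes} 9 (1971), 52--53.

\bibitem[Perthame et~al.(2014)]{PQV}
B.~Perthame, F.~Quir\'os and J.~L. V\'azquez. The Hele-Shaw asymptotics for
mechanical models of tumor growth. \emph{Arch. Ration. Mech. Anal.} 212 (2014),
93--127.

\bibitem[Sakai(1982)]{Sakai}
M.~Sakai. \emph{Quadrature Domains}. Lecture Notes in Mathematics 934.
Springer, 1982.

\bibitem[Salani(2015)]{Salani}
P.~Salani. Combination and mean width rearrangements of solutions of elliptic
equations in convex sets. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}
32 (2015), 763--783.

\bibitem[Shahgholian(1994)]{Shahgholian}
H.~Shahgholian. Quadrature surfaces as free boundaries. \emph{Ark. Mat.} 32
(1994), 475--492.

\end{thebibliography}

\end{document}
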